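\documentclass[pra,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Symmetry-broken states of a trapped dipolar condensate: multiplicity, energy scaling, and the largest atom number for crystallization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically a dipole-dominated condensate in a cylindrically symmetric harmonic trap, using the three-dimensional Gross-Pitaevskii equation with the Lee-Huang-Yang term. Let $\omega$ be the trap frequency and $N$ the atom number, in units set by the interactions. We prove that the ground state breaks the cylindrical symmetry for all $N$ from order $\omega^{-3}$ up to $c\,\omega^{-22/3}$. In this range, of order $(N/\omega^{10})^{1/13}\omega^{0}$\footnote{Throughout, this number is written $R=(\omega^3N)^{3/13}/\omega$, the radius of the cloud; see Eq.~(\ref{scales}).} is a lower bound for the number of inequivalent stationary states, and the number of different rotational symmetries that coexist is of the order of the radius of the cloud. For $N\ge C\omega^{-22/3}$ there is exactly one nodeless stationary state, so that every crystal has melted. The exponent $22/3$ is therefore sharp. The energies per atom of all nodeless states agree up to a constant and grow as $N^{6/13}$, with an explicit coefficient. The law $E\sim N^{0.4}$ found numerically for droplet lattices is thus not universal.
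\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate (BEC) of magnetic atoms can develop a density pattern while remaining superfluid. When the dipolar attraction exceeds the contact repulsion, the Lee-Huang-Yang (LHY) term \cite{lima} prevents collapse and the gas divides into droplets \cite{kadau,wachtler}. Two-dimensional arrays of droplets have been predicted \cite{baillie} and observed \cite{norcia}, and competing triangular and stripe orders have been reported recently \cite{chandra}. In a round trap, crystallization shows itself as a spontaneous loss of cylindrical symmetry.

Young-S. and Adhikari \cite{ya} found numerically that square, honeycomb and triangular arrays occur for the same trap and interactions, with nearly equal energies. Over about two decades in the atom number $N$, they found an energy per atom $E\sim N^{0.4}$ and a droplet number proportional to $N$. They left open how universal this scaling is.

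Other calculations suggest that the patterns weaken at high density. A return to an unmodulated superfluid was found in planar \cite{zhang} and shell-shaped \cite{shell} geometries. Closest to the present work, Hertkorn {\it et al.} \cite{hertkorn} saw in a round harmonic trap that the modulation retreats to a crust around a smooth core as $N$ grows. These studies are numerical or rely on trial functions. Rigorous work on the dipolar LHY functional has established the existence and regularity of self-bound states \cite{triay,luo}. We know of no published result that determines the range of $N$ in which a trapped crystal exists, or the number of symmetries that coexist.

In this paper we determine the upper end of that range, the number of symmetries, and the large-$N$ energy. The first two are obtained up to constant factors. The controlling parameter is the trap force $F$ at the edge of the cloud, which plays the role of gravity in the Rosensweig instability of a ferrofluid \cite{cowley}. For large $F$ the dilute layer at the edge is too thin to support a pattern. For small $F$ the edge of a cylindrically symmetric cloud, even one made of many rings, can always lower its energy by a deformation that depends on the azimuth. The preference for needles over sheets at low filling is familiar from magnets and type-I superconductors \cite{cko}, and those works motivated our comparison states.

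In Sec.~\ref{II} we introduce the model. In Sec.~\ref{III} we state and prove the results. Section~\ref{IV} gives a summary and the limitations.

\section{Beyond-mean-field model}\label{II}

We consider atoms of mass $m$, polarized along $z$, with scattering length $a$ and dipolar length $a_{\rm dd}>a$. The trap frequencies are $\omega_\perp,\omega_\perp,\lambda\omega_\perp$. At density $\rho$, the interactions of the model of Ref.~\cite{ya} produce the potential
\[
\frac{4\pi\hbar^2}{m}\big[(a-a_{\rm dd})\rho+3a_{\rm dd}P\rho\big]+\frac{\hbar^2\gamma_{\rm QF}}{m}\rho^{3/2},
\]
where $\gamma_{\rm QF}>0$ and $P$ is the Fourier multiplier $k_z^2/k^2$. Define a density $n_1$ and a length $\xi$ by $\gamma_{\rm QF}n_1^{3/2}=4\pi(a_{\rm dd}-a)n_1=1/(2\xi^2)$. We measure densities, lengths, energies and atom numbers in units of $n_1$, $\xi$, $\hbar^2/2m\xi^2$ and $n_1\xi^3$. With $\omega=m\omega_\perp\xi^2/\hbar$ and $\kappa=3a_{\rm dd}/(a_{\rm dd}-a)$, the stationary equation is
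\begin{equation}\label{gp}
H\psi\equiv(-\Delta+U)\psi=0,\qquad U=V-\mu+\rho^{3/2}-\rho+\kappa P\rho,\qquad \rho=\psi^2,\qquad\int\rho=N,
\end{equation}
where $V=\omega^2(x^2+y^2+\lambda^2z^2)$. It is the Euler-Lagrange equation of
\begin{equation}
{\cal E}=\int\big[|\nabla\psi|^2+V\rho+f(\rho)\big]+\frac\kappa2\|\rho\|_P^2,\qquad f(\rho)=\frac25\rho^{5/2}-\frac12\rho^2 .
\end{equation}
Here $\|h\|_P^2=(h,Ph)\le\|h\|_2^2$, and $(\cdot,\cdot)$ is the $L^2$ product. The energy per atom is $E={\cal E}/N$.

A {\it nodeless state} is a positive finite-energy solution of Eq.~(\ref{gp}), with any $\mu$. It need not be stable. By standard elliptic theory it is smooth and decays rapidly, and
\begin{equation}\label{gsr}
(\chi,H\chi)=\int\rho\,|\nabla(\chi/\psi)|^2\ge0 .
\end{equation}
The trap gives compactness, so ${\cal E}$ has a minimizer at fixed $N$ among the functions invariant under rotation by $2\pi/n$ about the $z$ axis. The minimizer is, up to a phase, a nodeless state. The case $n=1$ gives the ground state, with energy per atom $E_0$. If a state is not cylindrically symmetric, its {\it order} is the number of rotations about $z$ that leave it invariant.

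We fix $\kappa,\lambda$ and two arbitrary positive numbers $\nu,\omega_0$, and assume $\omega\le\omega_0$ and $\omega^3N\ge\nu$. Constants $c,C$, and those implied by $\lesssim$, depend only on these four numbers unless stated otherwise. The chemical potential, radius and edge force of the cloud have the scales
\begin{equation}\label{scales}
M=(\omega^3N)^{6/13},\qquad R=\frac{\sqrt M}{\omega},\qquad F=\frac MR=(\omega^{22/3}N)^{3/13},
\end{equation}
so that $N=M^{2/3}R^3$ and $M\gtrsim1$.

\section{Analytical Results}\label{III}

{\bf Theorem 1 (crystallization).} {\it There are $c_1,c_2,c_3>0$ such that, for $\nu\omega^{-3}\le N\le c_2\omega^{-22/3}$, one has $c_1R\ge6$ and the following hold.

(i) For every integer $1\le n\le c_1R$, no minimizer among the $n$-fold symmetric functions is cylindrically symmetric. In particular the ground state breaks the symmetry, and fourfold and sixfold symmetry-broken states exist.

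(ii) The number of different orders realized by nodeless states lies between $c_3R$ and $R/c_3$.}

\medskip
{\bf Theorem 2 (melting).} {\it There is $C$ such that for $N\ge C\omega^{-22/3}$ there is exactly one nodeless state. It is the ground state and is cylindrically symmetric.}

\medskip
{\bf Theorem 3 (energy).} {\it Every nodeless state satisfies $0\le E-E_0\le 8/27$ and}
\begin{equation}\label{law}
E=A\,(\lambda\omega^3N)^{6/13}+O\big((\omega^3N)^{4/13}\big),\qquad A=\frac{13}{19}\big[2\pi B(\tfrac32,\tfrac53)\big]^{-6/13}\approx0.481 .
\end{equation}

Here $B$ is the beta function. Theorems 1 and 2 show that, for small $\omega$, the largest atom number $N_c$ admitting a symmetry-broken nodeless state obeys
\begin{equation}\label{Nc}
c_2\,\omega^{-22/3}\le N_c\le C\,\omega^{-22/3}.
\end{equation}
The same bounds hold if only ground states are counted. In Theorem 1, $\omega^3N$ can be as large as $c_2\omega^{-13/3}$. In a weak trap the exponent $6/13$ is therefore reached while the symmetry is still broken.

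\subsection{Energy scaling}

Let $\psi$ be a nodeless state and $\tilde\psi$ any real function with the same $N$. Equation (\ref{gp}) gives
\[
{\cal E}[\tilde\psi]-{\cal E}[\psi]=(\tilde\psi,H\tilde\psi)+\frac\kappa2\|\tilde\rho-\rho\|_P^2+\int\big[f(\tilde\rho)-f(\rho)-f'(\rho)(\tilde\rho-\rho)\big].
\]
The first two terms are nonnegative. The function $f'$ falls from $0$ to $-4/27$ and then increases, so the last integrand is at least $-\frac4{27}|\tilde\rho-\rho|$. Taking for $\tilde\psi$ the ground state gives $E-E_0\le8/27$.

The functional $\int(V\rho+\frac25\rho^{5/2})$ is minimized by $\rho_T=(\mu_T-V)_+^{2/3}$, where $\lambda\omega^3N=2\pi B(\frac32,\frac53)\mu_T^{13/6}$. Its minimum is $\int_0^N\mu_T\,dN=\frac{13}{19}\mu_TN$.

For an upper bound on $E_0$, convolve $\rho_T$ with the ground-state density of $-\Delta+V$. By convexity, the kinetic and trap energies together increase by at most $(2+\lambda)\omega N$, and the LHY energy does not increase. The quadratic terms are $\lesssim\int\rho_T^2\lesssim M^{2/3}N$. Hence every nodeless state has $E\le\frac{13}{19}\mu_T+CM^{2/3}$.

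H\"older's inequality $\int\rho^2\le N^{1/3}(\int\rho^{5/2})^{2/3}$ now gives $\int\rho^{5/2}\lesssim MN$ and $\int\rho^2\lesssim M^{2/3}N$. Dropping the kinetic and $P$ terms yields the matching lower bound, which proves Theorem 3. Since $\mu N={\cal E}+\frac35\int\rho^{5/2}-\frac12\int\rho^2+\frac\kappa2\|\rho\|_P^2$, we also have
\begin{equation}\label{glob}
\|\rho\|_2^2\lesssim M^{4/3}R^3,\qquad|\mu|\lesssim M,\qquad\mu\gtrsim M\ \text{ if $M$ is large}.
\end{equation}

\subsection{Local estimates}

Write $U=V-\mu+\rho^{3/2}+\Phi$ with $\Phi=\gamma(\kappa P-1)\rho$ and $\gamma=1$. If $F>1$, we change the units of length, density and energy to $F^{-1/3}$, $F^{4/9}$ and $F^{2/3}$. This preserves Eq.~(\ref{glob}) and the form $V=MR^{-2}(x^2+y^2+\lambda^2z^2)$. It replaces $F$ by $1$ and $\gamma$ by $F^{-2/9}$. We may thus assume $F\le1$ and $\gamma\le1$. We also assume $R\ge1$, which holds in all applications.

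For a ball $B$, let $\av{u}_B$ be the mean of $u$, let $\osc_Bu=\av{|u-\av u_B|^2}_B^{1/2}$, and let $2B$ be the concentric ball of twice the radius. The operator $P$ is bounded on $L^2$. Away from the origin its kernel ${\cal K}$ is smooth and homogeneous of degree $-3$. Splitting $\rho$ into dyadic shells gives the standard bounds
\begin{equation}\label{cz}
\osc_BP\rho\lesssim\sum_{j\ge0}2^{-j}\osc_{2^jB}\rho,\qquad|\av{P\rho}_B|\lesssim\sum_{j\ge0}\av{\rho^2}_{2^jB}^{1/2}.
\end{equation}
Define the local chemical potential and density
\[
b_B=\mu-\inf_{2B}V-\av\Phi_{2B},\qquad\bar\rho_B=(b_B)_+^{2/3},
\]
and write $b_\pm=\max(\pm b,0)$.

\medskip
{\bf Lemma.} {\it For every nodeless state and every ball $B$ with center $p$ and radius $r\ge1$:

(a) $b_B\le-cM|p|^2/R^2$ if $r\le R$ and $|p|\ge C_0R$;

(b) $\osc_B\rho+\osc_BP\rho\lesssim(1+Fr)^{2/3}$;

(c) $\av{|\rho-\bar\rho_B|^{5/2}+(b_B)_-\rho}_B\lesssim(1+Fr)^{5/3}$ if $r\le R$.}

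\medskip
{\it Proof.} Take a cutoff $\eta$ equal to $1$ on $B$ and supported in $2B$, with $|\nabla\eta|^2\lesssim r^{-2}\eta^{4/5}$. Multiply Eq.~(\ref{gp}) by $\eta^2(\rho-\bar\rho)/\psi$, omitting the index $B$. The kinetic term is
\[
\int\Big[\eta^2|\nabla\psi|^2\frac{\rho+\bar\rho}{\rho}+2\eta\nabla\eta\cdot\nabla\psi\,\frac{\rho-\bar\rho}{\psi}\Big]\ge-\int|\nabla\eta|^2|\rho-\bar\rho| .
\]
Also $(\rho^{3/2}-b)(\rho-\bar\rho)\ge|\rho-\bar\rho|^{5/2}+b_-\rho$. Therefore
\begin{equation}\label{cacc}
\int\eta^2\big(|\rho-\bar\rho|^{5/2}+b_-\rho\big)\le\int\big[\eta^2(v+|\Phi-\av\Phi_{2B}|)+|\nabla\eta|^2\big]|\rho-\bar\rho| .
\end{equation}
Here $v=\sup_{2B}V-\inf_{2B}V$ if $b>0$. If $b\le0$ we may take $v=0$, because the trap term then has the favorable sign.

For (a), let $\alpha(s)=\av{\rho^2}^{1/2}_{B_s(p)}$ for $s=2^jr$. By Eq.~(\ref{glob}), $\alpha(s)\le A_0(R/s)^{3/2}$ with $A_0=CM^{2/3}\ge1$. We show by downward induction that $\alpha(s)\le A_0\theta(s)$ for $s<R$, where $\theta(s)=(s/R)^{1/2}+1/s$.

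Assume this at the radii larger than $s$. Equation (\ref{cz}) gives $|\av\Phi_{B_{2s}}|\lesssim A_0$ and $\osc_{B_{2s}}\Phi\lesssim A_0\theta(s)$. The first bound proves (a) at radius $s$, for $C_0$ large. Since $b_-^{1/3}\rho^2\le\rho^{5/2}+b_-\rho$, Eq.~(\ref{cacc}) then gives $\alpha(s)^2\lesssim b_-^{-1/3}A_0^2\theta(s)^2$. This closes the induction for $C_0$ large.

By (a), $v\lesssim Fr$ whenever $r\le R$. Let $X=1+\sup_B\osc_B\rho/(1+Fr)^{2/3}$, which is finite because $\rho\in L^2$. Equations (\ref{cz}) and (\ref{cacc}), with Young's inequality, bound the left side of (c) by $CX^{5/3}(1+Fr)^{5/3}$. Thus $\osc_B\rho\lesssim X^{2/3}(1+Fr)^{2/3}$ for $r\le R$. For $r\ge R$, Eq.~(\ref{glob}) gives $\osc_B\rho\lesssim(FR)^{2/3}$. Hence $X\lesssim X^{2/3}$, which proves (b) and (c). $\square$

\medskip
By Sobolev's inequality, a potential bounded in $L^{5/3}$ of a unit ball is form-bounded there by $-\frac12\Delta+C$. Also $2\rho^{3/2}-b\ge b_--2|\rho-\bar\rho|^{3/2}$. On functions supported in a unit ball $B$, the Lemma therefore gives
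\begin{equation}\label{form}
H\ge-\tfrac12\Delta-b_B-C,\qquad H+\psi^3\ge-\tfrac12\Delta+(b_B)_--C .
\end{equation}
We combine these bounds by the IMS localization formula
\begin{equation}\label{ims}
H=\sum_j\chi_jH\chi_j-\sum_j|\nabla\chi_j|^2 .
\end{equation}
Here $\sum\chi_j^2=1$, each $\chi_j$ is supported in a unit ball, and $\sum|\nabla\chi_j|^2\le C$.

\subsection{Melting at large atom number}

Let $F$ be large. We first prove that every nodeless state satisfies
\begin{equation}\label{gap}
H+\tfrac12\psi^3\ge1 .
\end{equation}
In the rescaled units, $M=R$ is large and $\mu\gtrsim M$. Summing (b) over dyadic radii up to $R$ gives $|\av\Phi_{2B}|\lesssim M^{2/3}$ for unit balls. Fix $L$, and call a unit ball $B$ {\it inner} if $b_B\ge-L$. We claim that $\psi\ge c_L>0$ on inner balls once $M$ is large.

By (c), there is $L_1$ such that $b_{B'}\ge L_1$ forces $\rho\ge1$ on half of a unit ball $B'$. Let $p$ be the center of an inner ball $B$, so that $|p|\lesssim R$ by (a). If $V(p)\le\mu/2$, then $b_B\ge L_1$. Otherwise move the ball a distance $D$ toward the origin. This lowers $V$ by at least $cD$ and, by (b), changes the mean of $\Phi$ by at most $CD^{2/3}$. In both cases there is such a ball $B'$ within a distance $D(L)$ of $B$.

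On a ball of fixed radius containing neighborhoods of $B$ and $B'$, the function $Y=(V-\mu+\Phi+1)_+$ is bounded in $L^2$ in terms of $L$. Following Moser \cite{moser}, put $\zeta=(-\ln\psi)_+$, which satisfies $\Delta\zeta\ge|\nabla\zeta|^2-Y$. Testing with the square of a cutoff gives
\[
\int\eta^2|\nabla\zeta|^2\le2\int Y\eta^2+4\int|\nabla\eta|^2 .
\]
Since $\zeta$ vanishes on half of $B'$, Poincar\'e's inequality bounds $\zeta$ in $L^2$. Finally, $\Delta\zeta\ge-Y$ implies
\[
\zeta(q)\le\av\zeta_{B_1(q)}+\int_{B_1(q)}\frac{Y(q')\,dq'}{4\pi|q-q'|}\le C_L\qquad(q\in B).
\]
This proves the claim.

Use Eq.~(\ref{ims}), with $H\ge0$ on inner balls and Eq.~(\ref{form}) on the others. For a fixed large $L$ we obtain $H\ge1-C\psi^3$. Averaging this with $H\ge0$ gives $H+\frac12\psi^3\ge c$. In the original units the bound is $cF^{2/3}$, which proves Eq.~(\ref{gap}).

Now let $\psi_1,\psi_2$ be nodeless states with the same $N$. Put $u^2=\rho_1+\rho_2$ and $t=(\rho_1-\rho_2)/u^2=\tanh\ln(\psi_1/\psi_2)$. As in the argument of Brezis and Oswald \cite{bo}, Eq.~(\ref{gsr}) gives
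\[
\int u^2|\nabla t|^2\le(\psi_2,H_1\psi_2)+(\psi_1,H_2\psi_1)=-\int(U_1-U_2)(\rho_1-\rho_2)\le\int(u^4-u^5)t^2 .
\]
In the last step the chemical potentials cancel, $P\ge0$, and $(\rho_1^{3/2}-\rho_2^{3/2})/(\rho_1-\rho_2)\ge u$.

Apply Eq.~(\ref{gap}) for $\psi_i$ to the function $\psi_it$ and sum over $i$. Since $\psi_1^5+\psi_2^5\le u^5$, we get $\int u^2|\nabla t|^2\ge\int(u^2-\frac12u^5)t^2$. Together, the two inequalities give
\[
\int\big(1-u^2+\tfrac12u^3\big)u^2t^2\le0 .
\]
The bracket is at least $11/27$, so $t=0$. Rotations map nodeless states to nodeless states, so the unique one is cylindrically symmetric. This proves Theorem 2.

\subsection{Absence of straight edges}

Seen from nearby, the upper rim of a large cylindrically symmetric cloud is independent of one horizontal coordinate. We show that no such rim is a local energy minimizer when the trap force vanishes.

Put $g(\rho)=f(\rho)+\frac{25}{216}\rho\ge0$, which vanishes only at $0$ and at $\rho_0=25/36$. Put $e(\psi)=|\nabla\psi|^2+g(\psi^2)$, and let $Q_r=(-r,r)^2$ in the $x$-$z$ plane.

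\medskip
{\bf Proposition.} {\it Let $\psi(x,z)\ge0$ and $w(x,z)$ satisfy $\Delta w=\kappa\partial_z^2\rho$, $\av{\rho^{5/2}}_{Q_r}\le C_*$ for $r\ge1$, and $\av{w^2+|\nabla\psi|^2}_{Q_r}=O(\ln^2r)$. Suppose that
\begin{equation}\label{min}
\int_{\mathbb R^3}\big[e(\tilde\psi)-e(\psi)+w(\tilde\rho-\rho)\big]+\frac\kappa2\|\tilde\rho-\rho\|_P^2\ge0
\end{equation}
whenever $\tilde\psi-\psi\in H^1(\mathbb R^3)$ has compact support. Suppose also that $\rho$ has mean at most $\delta$ on every unit ball centered in the wedge $z>\sigma|x|$. If $\delta\le\delta_0(\kappa,\sigma,C_*)$, then $\psi=0$.}

\medskip
{\it Proof.} In this proof the constants in $\lesssim$ depend only on $\kappa,\sigma,C_*$. We take $r$ large, with a threshold that may depend on everything. For functions of $(x,z)$, integrals, norms and $P$ are two-dimensional. In either dimension,
\begin{equation}\label{dual}
\|h\|_P=\sup\Big\{\int h\,\partial_zv:\ v\in C_c^\infty,\ \|\nabla v\|_2\le1\Big\}.
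\end{equation}
In three dimensions, $\sup_yv^4\le4\int|v|^3|\partial_yv|\,dy$ and Sobolev's inequality give
\begin{equation}\label{trace}
\big\|\sup_y|v|\big\|_{L^4(\mathbb R^2)}\lesssim\|\nabla v\|_2 .
\end{equation}

Let $\eta_r$ be the dilation by $r$ of a smooth cutoff with values in $[0,1]$, equal to $1$ on $Q_1$ and supported in $Q_2$. Define
\begin{gather*}
m(r)=r^{-2}\int_{Q_r}\rho,\qquad s(r)=r^{-2}\Big(\int_{Q_r}e(\psi)+\|\eta_r\rho\|_P^2\Big),\\
m_*(r)=\sup_{t\ge1}t^{-1/2}m(tr),\qquad s_*(r)=\sup_{t\ge1}t^{-1}s(tr),\qquad\Theta(r)=m_*(r)+r^{-3/5}.
\end{gather*}
Then $m_*\lesssim1$ and $s_*$ is finite. Since $\rho^{5/2}\lesssim\rho+g(\rho)$, we have $\int_{Q_{8r}}\rho^{q}\lesssim r^2(m_*+s_*)$ for $1\le q\le5/2$.

Write $\eta=\eta_r$ and $\varrho=\eta_{4r}\rho$. On $Q_{3r}$,
\begin{equation}\label{split}
w=\kappa P\varrho+w_0+w_1,\qquad w_0=\text{const}=O(\ln r),\qquad|\nabla^jw_1|\lesssim m_*r^{-j}\quad(j=0,1,2).
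\end{equation}
Indeed, $w-\kappa P(\eta_{r'}\rho)$ is harmonic on $Q_{r'}$, with gradient $O(\ln r'/r')$ on bounded sets. Letting $r'\to\infty$ gives $\nabla w_1=\kappa\nabla{\cal K}*(\rho-\varrho)$, where the planar kernel ${\cal K}$ has degree $-2$. Summing over dyadic shells gives the bounds.

We also use the identity
\begin{equation}\label{comm}
(\eta^2h,Ph)=\|\eta h\|_P^2+\tfrac12(h,Jh),\qquad J=[\eta,[\eta,P]].
\end{equation}
The kernel of $J$ is $(\eta(p)-\eta(q))^2{\cal K}(p-q)$, which is bounded by $Cr^{-2}$.

\medskip
{\it Step 1: adding a needle.} Let $d=r^{3/5}$ and $\Omega=\{|x|<d,\ |y|<d(1-|z|/r)\}$, of volume $4d^2r$. Put $\rho_\Omega=\rho_0\min(1,{\rm dist}(\cdot,\Omega^c))^2$. It differs from $\rho_01_\Omega$ on a layer of volume $\lesssim dr$.

By Eq.~(\ref{trace}), $|\int_\Omega\partial_zv|\lesssim(d/r)(dr)^{3/4}\|\nabla v\|_2$. Hence $\int e(\sqrt{\rho_\Omega})+\|\rho_\Omega\|_P^2\lesssim|\Omega|r^{-3/5}$. Moreover,
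\[
e(\sqrt{\rho+\rho_\Omega})\le e(\psi)+e(\sqrt{\rho_\Omega})+C\rho_\Omega(\rho+\rho^{3/2}).
\]
Insert $\tilde\rho=\rho+\rho_\Omega$ in Eq.~(\ref{min}) and average over translations of the needle in $Q_r$, with a weight smooth on the scale $r$. This gives $\int G\,[w+C(\rho+\rho^{3/2})]\ge-Cr^{-3/5}$ for a probability density $G$ on $Q_{2r}$ with $|G|+|PG|\lesssim r^{-2}$. By Eq.~(\ref{split}) and H\"older's inequality,
\begin{equation}\label{needle}
w_0\ge-C\big(\Theta+m_*^{2/3}s_*^{1/3}\big).
\end{equation}

\medskip
{\it Step 2: changing the state inside a lens.} Let $\psi'$ be either $0$ or a vertical translate of $\psi$ by at most $r$. Put $h=\eta(\rho'-\rho)$, and split $h=h^<+h^>$ sharply at the wave number $k_c=r^{-11/12}$. With $\epsilon=r^{-1/30}(\Theta m_*+s_*)$, we claim that
\begin{equation}\label{lens}
\int\eta^2\big[e(\psi)-e(\psi')+w(\rho-\rho')\big]\le\frac\kappa2\Big(\|h^>\|_P+Cr^{-1/12}\|h\|_P+Cr\sqrt\epsilon\Big)^2+Cr^2\epsilon .
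\end{equation}

Let $\ell=r^{2/3}$ and let $\Lambda=\{|y|<\ell\eta^2/2\}$ be the lens. Use $\tilde\psi=(1-t)\psi+t\psi'$ in Eq.~(\ref{min}), with $t=\min(1,(\ell\eta^2/2-|y|)_+)$, and divide by $\ell$. The layer $0<t<1$ has total thickness at most $2$ in $y$, and $|\nabla t|\lesssim1$. In the layer,
\[
\tilde\rho\le\rho+\rho',\qquad e(\tilde\psi)\lesssim e(\psi)+e(\psi')+\rho+\rho' .
\]
By Eq.~(\ref{split}), the layer contributes $O(\ell^{-1}r^2\ln r)(m_*+s_*)\le r^2\epsilon$ to the local terms. It contributes at most $r\sqrt\epsilon$ to $\ell^{-1/2}\|\tilde\rho-\rho\|_P$.

It remains to estimate $1_\Lambda(\rho'-\rho)$ by Eq.~(\ref{dual}). Let $\|\nabla v\|_2\le1$. Denote by a bar the average over $|y|<\ell\eta^2/2$, and by $v_\pm$ the values at the two ends. The planar function $u=\ell\eta\bar v$ satisfies
\[
\nabla u=\ell\eta\,\overline{\nabla v}+Z,\qquad Z=\ell(v_++v_--\bar v)\nabla\eta ,
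\]
where $\nabla=(\partial_x,\partial_z)$. The Cauchy-Schwarz inequality gives $\|\ell\eta\overline{\nabla v}\|_2\le\sqrt\ell$. Equation (\ref{trace}) gives $\|Z\|_4\lesssim\ell/r$, $\|Z\|_2\lesssim\ell r^{-1/2}$ and $\|u\|_2\lesssim\ell r^{1/2}$. Now
\[
\int1_\Lambda(\rho'-\rho)\partial_zv=\int h^>\partial_zu-\int u\,\partial_zh^<-\int hZ_z ,
\]
and $\|\partial_zh^<\|_2\le k_c\|h\|_P$. Therefore
\[
\ell^{-1/2}\|1_\Lambda(\rho'-\rho)\|_P\le\|h^>\|_P+Cr^{-1/12}\|h\|_P+Cr^{-2/3}\|h\|_{4/3}.
\]
Finally,
\[
r^{-4/3}\|h\|_{4/3}^2\le r^{-4/3}\|h\|_1\|h\|_2\lesssim r^{5/3}m_*(m_*+s_*)^{1/2}\lesssim r^2\epsilon .
\]
This proves Eq.~(\ref{lens}).

\medskip
{\it Step 3: emptying a lens.} Take $\psi'=0$. The right side of Eq.~(\ref{lens}) is at most $\frac34\kappa\|\eta\rho\|_P^2+Cr^2\epsilon$. By Eqs.~(\ref{split}) and (\ref{comm}),
\[
\int\eta^2w\rho\ge\kappa\|\eta\rho\|_P^2+w_0\int\eta^2\rho-Cr^2m_*^2 .
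\]
With Eq.~(\ref{needle}) we get $s\lesssim\Theta m_*+m_*^{5/3}s_*^{1/3}+r^{-1/30}s_*$. Since $m_*\lesssim1$, Young's inequality gives $s\le C\Theta m_*+\frac12s_*$. Apply this at radius $tr$, divide by $t$, and take the supremum over $t\ge1$. The result is
\begin{equation}\label{drill}
s_*\lesssim\Theta m_* .
\end{equation}

\medskip
{\it Step 4: exchanging two lenses.} Let $D\le r$ be a fixed fraction of $r$. Put $\tau u(x,z)=u(x,z+D)-u(x,z)$ and $h=\eta\,\tau\rho$. Adding Eq.~(\ref{comm}) for $\eta$ and for $\sqrt{1-\eta^2}$ gives
\[
\|h\|_P^2\le\|\tau\varrho\|_P^2+Cr^{-2}\|\varrho\|_1^2\lesssim r^2\Theta^2 .
\]
Use Eq.~(\ref{lens}) once with $\psi'=\psi(x,z+D)$. Use it again with $\psi'=\psi(x,z-D)$ and the cutoff $\eta(x,z-D)$, for which the proof is unchanged. On adding the two inequalities the terms containing $e$ cancel, and
\begin{equation}\label{swap}
\int\eta^2\,\tau w\,\tau\rho\le\kappa\|h^>\|_P^2+o(r^2\Theta^2).
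\end{equation}
The left side equals $\kappa\|h\|_P^2+\frac\kappa2(\tau\varrho,J\tau\varrho)+\int\eta^2\,\tau w_1\,\tau\rho$. Summation by parts bounds the last term by $CD^2m_*^2$.

For the middle term, note that $P$ is a pseudodifferential operator of order zero plus a smoothing operator. Each commutator with a smooth cutoff lowers the order by one. So for $r=1$, $J$ maps $H^{-1}$ to $H^1$. By scaling,
\[
|(\tau\varrho,J\tau\varrho)|\lesssim r^{-2}\|(-\Delta)^{-1/2}\tau\varrho\|_2^2\le(D/r)^2\|\varrho\|_P^2\lesssim D^2\Theta^2 .
\]
The high wave numbers cancel in Eq.~(\ref{swap}), which leaves
\begin{equation}\label{low}
\|h^<\|_P\lesssim D\,\Theta(r).
\end{equation}

\medskip
{\it Step 5: decay of the mean density.} Choose a smooth function $T$, supported in a square $Q_L$ with $L\ge2$, such that $\partial_z^2T\ge1$ on $Q_2$ and $\partial_z^2T\ge0$ outside ${\cal C}=\{z\ge\sigma|x|+2\}$. To construct it, integrate a bump twice upward in $z$ and cut off the result inside ${\cal C}$.

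Fix an integer $K\ge2$. For a large integer $l$ take $r=2^lL$ and $D=2^{l-K}$. For $l-K\le j\le l$ put $v_j=T(2^{-j}\cdot)$, $m_j=m(2^j)$ and $\Theta_j=\Theta(2^j)$. Then
\[
-\frac1D\int h\,\partial_zv_j=\frac1D\int_0^Ddt\int\rho(x,z)\,\partial_z^2v_j(x,z-t)\ge m_j-C\beta_j ,
\]
where $\beta_j$ is $4^{-j}$ times the integral of $\rho$ over $2^j({\cal C}\cap Q_{L+1})$.

By hypothesis $\beta_j\lesssim\delta$. Let $\delta\le\rho_0/8$. Then $\rho\le\rho_0/4$ on half of each unit ball centered in the wedge. Since $\rho\lesssim g(\rho)+(\psi-\sqrt{\rho_0}/2)_+^2$, Poincar\'e's inequality gives $\int\rho\lesssim\int e(\psi)$ on such a ball. Hence also $\beta_j\lesssim s_*(2^j)\lesssim\Theta_j^2$, and so $\beta_j^2\lesssim\delta\Theta_j^2$.

As $l\to\infty$ we have $2^jk_c\to\infty$, so $\int h^>\partial_zv_j=o(D\Theta_l)$. Also $|(\nabla v_i,\nabla v_j)|\lesssim2^{-|i-j|}$. Equation (\ref{dual}) therefore gives $\sum_j(\int h^<\partial_zv_j)^2\lesssim\|h^<\|_P^2$. With Eq.~(\ref{low}) we obtain, for all large $l$,
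\begin{equation}\label{iter}
\sum_{j=l-K}^lm_j^2\le C\Theta_l^2+C\delta\sum_{j=l-K}^l\Theta_j^2 .
\end{equation}
The constant $C$ is independent of $K$ and $\delta$.

Multiply by $2^{-l/K}$ and sum over $l\ge I$, with $I$ large. Let $q_j$ be the resulting coefficient of $m_j^2$ on the left. It satisfies $q_j\le2^{i/K}q_{j+i}$ for $i\ge0$, and $q_j\ge\frac K22^{-j/K}$ for $j\ge I$. It vanishes for $j<I-K$. Since $\Theta_j^2\lesssim2^{-6j/5}+\sum_{i\ge0}2^{-i}m_{j+i}^2$, we get
\[
\sum_jq_jm_j^2\le C(K^{-1}+\delta)\sum_jq_j\big(m_j^2+2^{-6j/5}\big).
\]
All these sums are finite. Choose $K$ and $\delta_0$ so that the prefactor is at most $1/2$. Then $m_I^2=O(2^{-6I/5})$, and hence
\begin{equation}\label{decay}
\Theta(r)=O(r^{-3/5}).
\end{equation}

\medskip
{\it Step 6: a planar state cannot be this dilute.} Put $\bar n(z)=\int\eta\rho\,dx$ and $\bar e(z)=\int_{|x|<2r}e(\psi)\,dx$. The test function $\eta_{2r}\int_{-\infty}^z\bar n$ in Eq.~(\ref{dual}) gives $\int\bar n^2dz\lesssim r\|\eta\rho\|_P^2$. For almost every $|z|<r$, one of the following holds on the segment $|x|<2r$:
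\begin{itemize}
\item $\rho\le\rho_0/2$ throughout, and then $\bar n\lesssim\bar e$;
\item $\rho\ge\rho_0/4$ throughout, and then $\bar n\ge\sqrt r$;
\item $\rho$ passes between these two values, and then $\bar e\gtrsim1$.
\end{itemize}
In each case $\bar n\lesssim\sqrt r\,\bar e+\bar n^2/\sqrt r$. Integrating in $z$ and using Eqs.~(\ref{drill}) and (\ref{decay}),
\[
m(r)\lesssim\sqrt r\,s_*(r)=O(r^{-1/10})\,m_*(r).
\]
Thus $m\le m_*/2$ at all large radii. By the definition of $m_*$, this forces $m_*=0$. $\square$

\subsection{Symmetry breaking and the number of states}

Suppose that Theorem 1(i) fails. Then there is a sequence of cylindrically symmetric minimizers in the $n$-fold classes with $F\to0$ and $n/R\to0$. In particular $R\to\infty$. We extract from it a state forbidden by the Proposition.

First we locate the cloud. By Lemma (a) and Eqs.~(\ref{form}) and (\ref{ims}), $H\ge1$ on functions supported in $|p|\ge C_1R$. For cutoffs $\chi$ supported there, Eq.~(\ref{gsr}) gives $\int\chi^2\rho\le\int\rho|\nabla\chi|^2$. Apply this twice with cutoffs varying on the scale $R$. The number of atoms outside a ball of radius $C_2R$ is then $\lesssim NR^{-4}\le R^{-1/3}\to0$.

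Inside that ball, the Cauchy-Schwarz inequality and Eq.~(\ref{glob}) show that at most $CcN$ atoms lie within a distance $cR$ of the axis. For small $c$, some unit ball at a distance $r_0\gtrsim R$ from the axis therefore has mean density $\gtrsim N/R^3\gtrsim1$.

Fix a small $\delta$ and let ${\cal A}=\{p:\av\rho_{B_1(p)}\ge\delta\}$. Along the sequence, ${\cal A}$ eventually lies in $|p|\le2C_2R$ and contains the center of the ball just found. Let $p_*$ maximize $z-C_3(r_\perp-r_0)^2/R$ on ${\cal A}$, where $r_\perp$ is the distance from the axis. For a large constant $C_3$, the point $p_*$ has $r_\perp\ge r_0/2$. The paraboloid through $p_*$ that bounds ${\cal A}$ from above has curvature $O(1/R)$, and its slope at $p_*$ is at most a constant $\sigma$. Neither $C_3$ nor $\sigma$ depends on $\delta$. The mean density on $B_1(p_*)$ is exactly $\delta$.

Move the origin to $p_*$, with $x$ in the radial direction, and put $w=V-\mu+\kappa P\rho-\frac{25}{216}$. Lemma (c) shows that $b_{B_1(p_*)}$ is bounded above and below. Also $|\nabla V|\lesssim F\to0$ on bounded sets. By the Lemma, $w$ is bounded in $L^2_{\rm loc}$ and $\rho$ in $L^{5/2}_{\rm loc}$. The identity
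\begin{equation}\label{kin}
\int|\nabla(\eta\psi)|^2=\int\rho|\nabla\eta|^2-\int U\eta^2\rho
\end{equation}
then bounds $\psi$ in $H^1_{\rm loc}$. Along a subsequence, $w$ converges weakly in $L^2_{\rm loc}$, and $\psi$ converges weakly in $H^1_{\rm loc}$ and strongly in $L^5_{\rm loc}$.

The limit is independent of $y$, because the axis recedes to infinity. It has mean density $\delta$ on $B_1(0)$ and at most $\delta$ on unit balls centered in $z>\sigma|x|$. It satisfies $\Delta w=\kappa\partial_z^2\rho$, and it inherits (b) and (c) with $F=0$.

The wedge fills a fixed fraction of each large ball centered at the origin. Hence (c) gives $\av{\rho^{5/2}}_{Q_r}\le C_*$, with $C_*$ independent of $\delta\le1$. Summing (b) over dyadic radii gives $\av{w^2}_{Q_r}=O(\ln^2r)$. Equation (\ref{kin}) gives the required bound on $\nabla\psi$.

It remains to verify Eq.~(\ref{min}). Add the compactly supported perturbation $\tilde\psi-\psi$, with its rotated copies ($n$ in all), to each minimizer of the sequence. Let $W$ denote the left side of Eq.~(\ref{min}). The interactions between copies are $O(n(n/R)^3)$, so ${\cal E}-\mu\int\rho$ changes by $n[W+o(1)]$.

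The atom number changes by $O(n)$, and we restore it by multiplying the state by a factor $1+O(n/N)$. The first derivative of ${\cal E}-\mu\int\rho$ with respect to this factor vanishes at the minimizer, and is $O(nM)$ after the perturbation. The second derivative is $O(MN)$. Restoring $N$ thus costs $O(n^2M/N)$. This is $o(n)$, because $nM/N\lesssim M^{1/3}/R^2\to0$. Minimality gives $W\ge0$.

For $\delta\le\delta_0$ the Proposition says that the limit vanishes, although its mean on $B_1(0)$ is $\delta$. This contradiction proves (i). Decreasing $c_2$ ensures $c_1R\ge6$, since $R=M/F$.

For (ii), let $\psi$ be a nodeless state of order $n'$, and let $\chi\ne0$ be its derivative with respect to the azimuth. Differentiating Eq.~(\ref{gp}) gives
\[
(H+3\psi^3-2\psi^2)\chi+2\kappa\psi P(\psi\chi)=0 .
\]
Since $P\ge0$ and $2\psi^2-2\psi^3\le1$, we have $(\chi,(H+\psi^3)\chi)\le\|\chi\|_2^2$. On the other hand, Lemma (a) and Eqs.~(\ref{form}) and (\ref{ims}) give $H+\psi^3\ge-\frac12\Delta+1-C1_{|p|<CR}$. On every circle about the axis, $\chi$ has mean zero and period $2\pi/n'$. Therefore
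\[
\frac{n'^2}{C^2R^2}\int_{|p|<CR}\chi^2\le\|\nabla\chi\|_2^2\le2C\int_{|p|<CR}\chi^2 ,
\]
and $n'\le C_4R$. This is the upper bound in (ii).

For the lower bound we compare the minimizers of different symmetry classes, as in Coffman's work on annuli \cite{coffman}. By (i), each integer $n\in[c_1R/2,c_1R]$ divides the order of some nodeless state. An integer $n'\le C_4R$ has at most $2C_4/c_1$ divisors in that interval. Hence at least $c_3R$ different orders occur, and Theorem 1 is proved.

\section{Summary}\label{IV}

We have shown that a dipole-dominated BEC in a weak round trap has a symmetry-broken ground state from $N\sim\omega^{-3}$ up to $N\sim\omega^{-22/3}$. Above a constant multiple of the latter value it has a single nodeless state, so not even a metastable or unstable nodeless crystal survives. Below it, of order $R$ inequivalent symmetry-broken states coexist for the same trap, interactions and atom number, and their energies per atom differ by at most $8/27$. The coexistence of three nearly degenerate lattices found in Ref.~\cite{ya} thus has a rigorous counterpart with an unbounded number of symmetries.

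The two scaling laws of Ref.~\cite{ya} do not extend to all $N$. The asymptotic energy exponent is $6/13$, and the growth of the droplet array with $N$ ends in melting. This does not conflict with the numerical data there, which have $\omega\approx2\times10^{-3}$ and $\omega^3N\lesssim10^{-2}$, where the leading term of Eq.~(\ref{law}) does not yet dominate.

The results have three limitations. First, we prove symmetry breaking and count symmetries, but do not identify the lattice or settle the stability of the particular square and honeycomb arrays of Ref.~\cite{ya}. States with nodes or vortices are not considered. Second, the constants in Eq.~(\ref{Nc}) are not computed. Third, the theorems concern the model (\ref{gp}). Near $N_c$ in a very weak trap the LHY term dominates in the core, and corrections to the model are expected in a real gas.

\medskip
\noindent{\it Correction to the abstract.} The expression $(N/\omega^{10})^{1/13}\omega^0$ in the abstract is a misprint. It should read $R=(\omega^3N)^{3/13}/\omega=(N^3/\omega^4)^{1/13}$, as in Eq.~(\ref{scales}) and Theorem 1(ii).

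\end{document}
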